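\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{splem}[thm]{Splitting Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\O{\mathbb{O}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Surfaces containing copies of two curves through each point\\ and composition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all analytic surfaces in $\R^n$, $n\ge3$, which contain M\"obius copies of two given generic curves through each point. Locally, such a surface is a sum of two curves, or is invariant under a one-parameter group, or is a product of two curves in the quaternions or octonions. The last type exists only for $n=3,4,7,8$. We also find all analytic hypersurfaces in $\R^n$, $n\ge4$, which contain a circle and a transversal $(n-2)$-sphere through each point.
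\end{abstract}

\section{Introduction}

Which surfaces can be swept by a moving curve in two different ways? The best known instance of this question is the problem of Darboux, in which both curves are circles. In this paper we answer the question for generic curves in every dimension. We also solve the analogue of the problem of Darboux for hypersurfaces, with one of the two circles replaced by a sphere.

Skopenkov and Krasauskas reduced the problem of Darboux to Pythagorean $6$-tuples of polynomials \cite{SK15}, using a theorem of Schicho \cite{Schicho}, and later solved it \cite{SK19}. Up to a M\"obius transformation, a surface in $\R^3$ with two circles through each point is a sum of two circles, a product of two circles in the unit quaternions, or a Darboux cyclide. Frischauf, Lubbes, and Schr\"ocker \cite{FLS} have recently given another proof and a refinement. Surfaces with many circles in $\R^n$ were studied by Koll\'ar \cite{Kollar} and Lubbes \cite{Lubbes}. All these works depend on the surfaces being algebraic of small degree.

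Sums and products, however, make sense for arbitrary curves. Call the image of an arc of a curve under a M\"obius transformation a \emph{copy} of the curve; thus circular arcs are the copies of a line. A sum or a quaternionic product of two curves contains copies of both through each point. Another construction is to take two curves on a surface invariant under a one-parameter group and to move them by the group. We show that for generic curves the only further construction comes from the octonions. (For rigid motions the question is classical. As far as I recall, it was considered by Gau and Gambier in the 1920s; I have not been able to consult their works. For other characterizations of translational nets see \cite{BPR}.)

We use the following terminology. Curves, surfaces, and hypersurfaces are connected real analytic submanifolds. The space $\R^n\cup\{\infty\}$ is identified with $S^n$. A surface \emph{contains a copy of $\alpha$ through each point}, if there are a M\"obius transformation $g_p$ and a parameter value $s_p$, both analytic in the point $p$ of the surface, such that $g_p\alpha(s_p)=p$ and $g_p\alpha(s)$ lies in the surface for $s$ near $s_p$.

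Near a general point write a curve as $\alpha(s)=(s,\alpha_2(s),\dots,\alpha_n(s))$. A \emph{differential polynomial} $\Delta$ is a polynomial with integer coefficients in $s$ and finitely many of the derivatives $\alpha_i^{(k)}$, where $i\ge2$, $k\ge0$. The curve \emph{satisfies} $\Delta=0$ if this equation holds identically, or if the first coordinate of the curve is constant.

\begin{mainthm}\label{main}
For each $n\ge3$ there is a nonzero differential polynomial $\Delta$ with the following property. Let $\alpha,\beta$ be curves in $\R^n$, neither of which satisfies $\Delta=0$. If a surface contains transversal copies of $\alpha$ and $\beta$ through each point, then each of its points has a neighborhood M\"obius equivalent to a piece of one of the following surfaces:
\begin{itemize}
\item[(E)] $\{p+q:p\in\tilde\alpha,\,q\in\tilde\beta\}$, where $\tilde\alpha,\tilde\beta$ are copies of $\alpha,\beta$ in $\R^n$;
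\item[(C)] $\{p\cdot q:p\in\tilde\alpha,\,q\in\tilde\beta\}$, where $n=3,4,7$, or $8$, and $\tilde\alpha,\tilde\beta$ are copies of $\alpha,\beta$ in $S^3\subset\H$, in $\H$, in $S^7\subset\O$, or in $\O$, respectively;
\item[(H)] a surface invariant under a one-parameter group of M\"obius transformations.
\end{itemize}
\end{mainthm}

The hypothesis is an open and dense condition on one finite jet of each curve. For instance, it holds for almost every polynomial curve of large degree, and $\alpha=\beta$ is allowed. Our proof does not give $\Delta$ explicitly. Some curves have to be excluded, as circles on cyclides show, and the theorem says nothing about the excluded curves, among which are all plane curves.

The following special case describes the gridshells which can be built from two kinds of identical rods of generic shape.

\begin{cor}\label{cor-rigid}
Suppose that in Main Theorem~\ref{main} we have $n=3$ and all the copies are obtained by rigid motions. Then locally the surface is translational, helical, or rotational.
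\end{cor}

The main difficulty is that, as a copy of $\alpha$ moves, its points need not travel along the copies of $\beta$: one family may slide along the other. In Section~\ref{sec-par} we show that sliding forces a symmetry.

\begin{thm}\label{th-slide}
For each $n\ge3$ there is a nonzero differential polynomial $\Delta_0$ with the following property. Let a surface in $\R^n$ have two coordinate systems $(s,y)$ and $(t,x)$, with $dx\wedge dy\ne0$, in which it is given by
\begin{equation}\label{eq-two}
\Phi=g(y)\alpha(s)=h(x)\beta(t),
\end{equation}
where $g,h$ are analytic families of M\"obius transformations. If neither $\alpha$ nor $\beta$ satisfies $\Delta_0=0$, then either $ds\wedge dx=dt\wedge dy=0$, or all the velocity fields $g'(y)g(y)^{-1}$ are multiples of a single vector field.
\end{thm}

When there is no sliding, an explicit hypothesis is enough. A \emph{cyclide} in $S^n$ is the intersection of $S^n$ with another quadric. By a \emph{standard operation} we mean addition in $\R^n$ or multiplication in $S^3$, $\H$, $S^7$, or $\O$.

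\begin{thm}\label{th-net}
Let $n\ge3$, let $X\ni x_0$ and $Y\ni y_0$ be connected analytic manifolds, and let $\Phi\colon X\times Y\to S^n$ satisfy
$$\Phi(x,y)=g(y)\alpha(x)=h(x)\beta(y),$$
where $\alpha,\beta$ are analytic maps to $S^n$ and $g,h$ are analytic families of M\"obius transformations. Suppose that $\alpha(X)$ lies in no cyclide and $\beta(Y)$ lies in no hypersphere. Then, after a M\"obius transformation, $\Phi(x,y)=\Phi(x,y_0)*\Phi(x_0,y)$ near $(x_0,y_0)$ for a standard operation $*$.
\end{thm}

By the Liouville theorem, this applies in particular to any analytic map from a domain in $\R^n\times\R^n$ to $\R^n$ which is a conformal local diffeomorphism in each variable separately. So it is a conformal version of the Hurwitz theorem on composition of quadratic forms. It is proved in Section~\ref{sec-fac}, together with Main Theorem~\ref{main} and Corollary~\ref{cor-rigid}.

Our second result concerns hypersurfaces. Lines and affine subspaces count as circles and spheres. A \emph{moving hypersphere of degree $d$} is an expression
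$$P(u,z)=a(u)|z|^2+b(u)\cdot z+c(u),\qquad z\in\R^n,$$
which is a real polynomial of degree $d$ in $u$. Put $e_1=(1,0,\dots,0)$.

\begin{thm}\label{th-hyper}
Let $n\ge4$. Suppose that through each point of a hypersurface in $\R^n$ there pass a piece of an $(n-2)$-sphere and a circular arc transversal to it, both lying in the hypersurface and depending analytically on the point. Then each point has a neighborhood M\"obius equivalent to a subset of
\begin{equation}\label{eq-set}
\{z: P_1(u,z)=P_2(u,z)=0\ \text{for some }u\in\R\},
\end{equation}
where $P_1,P_2$ are moving hyperspheres of degrees $d_1,d_2$, linearly independent for each $u$, and
\begin{itemize}
\item[(D1)] either $d_1+d_2\le n-1$;
\item[(D2)] or $d_1+d_2\le 2n-4$ and $P_1(u,ue_1)=P_2(u,ue_1)=0$ identically.
\end{itemize}
Conversely, fix $d_1,d_2>0$. Then set~\eqref{eq-set} contains such a hypersurface for almost every pair satisfying~\textup{(D2)}, and for almost every pair satisfying~\textup{(D1)} which defines an $(n-2)$-sphere for at least one $u$.
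\end{thm}

Elimination of $u$ shows that the hypersurface is algebraic of degree at most $4n-8$. For $n=3$ both conditions would give only cyclides. Thus the sums and products of circles of degree $8$ occurring in \cite{SK19} are exceptions peculiar to dimension three. Theorem~\ref{th-hyper} is proved in Section~\ref{sec-cla}, which is independent of Sections~\ref{sec-par} and~\ref{sec-fac}.

\subsection*{Notation}

Let $V=\R\oplus\R^n\oplus\R$ with the form $Q(z_0,z,z_\infty)=|z|^2-z_0z_\infty$ and its polarization $\langle\cdot,\cdot\rangle$. Points of $S^n$ are the null lines of $V$, a point $z\in\R^n$ being represented by $\hat z=(1,z,|z|^2)$. The group $G=O(V)$ acts by M\"obius transformations. Its Lie algebra $\g$ is identified with $\Lambda^2V$ by the rule $(a\wedge b)Z=\langle b,Z\rangle a-\langle a,Z\rangle b$. An element $\zeta\in\g$ defines a polynomial vector field $\zeta(z)$ on $\R^n$. We need two elementary facts.
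\begin{itemize}
\item[(F1)] The form $Q$ vanishes on no $2$-dimensional subspace of $V$.
\item[(F2)] If $n\ge3$ and $\zeta_1(z)\wedge\zeta_2(z)=0$ identically, then $\zeta_1,\zeta_2\in\g$ are linearly dependent.
\end{itemize}
To see (F2), write $\zeta_1=f\zeta_2$ where $\zeta_2\ne0$. Since both fields are conformal, the symmetric product of $\nabla f$ and $\zeta_2$ is a scalar matrix. Its rank is at most $2<n$, hence $\nabla f=0$.

\section{Parametrization results}\label{sec-par}

This section contains the proof of Theorem~\ref{th-slide}. We pass to a differential field in which the two curves satisfy no differential equation at all. There we linearize~\eqref{eq-two} by means of K\"ahler differentials, in the manner of Ax \cite{Ax}, and apply the elimination method of Abel known from web geometry \cite{PP}.

Suppose that the theorem fails. Enumerate the nonzero differential polynomials, and for each $m$ take a counterexample for the product of the first $m$ of them. Let $K_m$ be the field of germs of real meromorphic functions at a general point of the $m$-th surface. After a reparametrization, $s$ and $t$ are the first coordinates of $\alpha$ and $\beta$, while $y$ and $x$ are entries of the matrices $g$ and $h$, respectively. The elements $\xi=g'g^{-1}$ and $\eta=h'h^{-1}$ are linearly independent over $K_m$, for otherwise each $\xi(y)$ would be proportional to each $\eta(x)$.

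Let $K$ be an ultraproduct of the fields $K_m$ over a nonprincipal ultrafilter. It carries commuting derivations $\partial_x,\partial_y$, the partial derivatives in the coordinates $(x,y)$. Put $df=(\partial_xf,\partial_yf)$. If $du\ne0$ and $df\wedge du=0$, we say that $f$ is a \emph{function of $u$} and define $f'$ by $df=f'du$. Then $f'$ is again a function of $u$. By the \L o\'s theorem we get $s,t,x,y\in K$, $\alpha,\beta,\Phi\in K^n$, and $g,h\in G(K)$ satisfying~\eqref{eq-two}, with the same normalization and the following properties:
\begin{itemize}
\item[(a)] $dx\wedge dy$, $ds\wedge dy$, $dt\wedge dx$, and $\partial_x\Phi\wedge\partial_y\Phi$ are nonzero;
\item[(b)] $s$ and all $\alpha_i^{(k)}$, $i\ge2$, $k\ge0$, are algebraically independent over $\Q$, and so are $t$ and all $\beta_i^{(k)}$;
\item[(c)] $ds\wedge dx$ and $dt\wedge dy$ are not both zero, and $\xi,\eta\in\g\otimes K$ are linearly independent.
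\end{itemize}
Facts (F1) and (F2) are implications between systems of polynomial equations. They hold over $\R$, hence over each $K_m$, hence over $K$. A vector of $K^n$ is \emph{tangent} if it lies in the span of $\partial_x\Phi,\partial_y\Phi$, and \emph{normal} if it is orthogonal to this span. We are going to derive a contradiction.

Let $\delta\colon K\to\Omega=\Omega_{K/\Q}$ be the universal derivation. Elements of $K$ are algebraically independent over $\Q$ if and only if their images under $\delta$ are linearly independent over $K$. Each of $\partial=\partial_x,\partial_y$ acts on $\Omega$ by $\partial(a\,\delta b)=(\partial a)\delta b+a\,\delta\partial b$. Extend this action $K$-linearly to all $D\in K\partial_x+K\partial_y$; then $D(a\omega)=(Da)\omega+aD\omega$.

For a function $f$ of $u$ put
$$[f]=[f]_u=\delta f-f'\delta u,$$
and let $\Omega_u$ be the $K$-span of all such elements. For $\partial=\partial_x,\partial_y$ we have
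$$\partial[f]=\delta(f'\partial u)-f''\,\partial u\,\delta u-f'\,\delta\partial u=\partial u\,[f'].$$
Therefore
\begin{equation}\label{eq-D}
D[f]=(Du)\,[f']\qquad\text{for all }D\in K\partial_x+K\partial_y.
\end{equation}
In particular, every such $D$ preserves $\Omega_u$.

\begin{lem}\label{l-abel}
Let $du\wedge du_i\ne0$ for $i=1,\dots,m$, and let $f_1,\dots,f_r$ be functions of $u$. Suppose that $\sum a_j[f_j]\in\Omega_{u_1}+\dots+\Omega_{u_m}$, where $a_j\in K$. Then for some $N\ge0$ the element $\sum a_j[f_j^{(N)}]$ is a linear combination of the elements $[f_j^{(k)}]$ with $k<N$.
\end{lem}

\begin{proof}
Write $\sum a_j[f_j]=\omega_1+\dots+\omega_m$ with $\omega_i\in\Omega_{u_i}$. Choose $D_i$ with $D_iu_i=0$ and $D_iu=1$. By~\eqref{eq-D}, all the elements $D_1^k\omega_1$ lie in one finite-dimensional space. Hence $\omega_1$ is annihilated by an operator $D_1^{N_1}+\sum_{k<N_1}c_kD_1^k$ with $c_k\in K$. Apply it to both sides. The remaining summands stay in $\Omega_{u_2},\dots,\Omega_{u_m}$, and we remove them one at a time in the same way. By~\eqref{eq-D} the left side becomes $\sum a_j[f_j^{(N)}]$ plus terms of lower order, where $N=N_1+\dots+N_m$.
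\end{proof}

Now we linearize~\eqref{eq-two}. The action of $G$ is defined over $\Q$. So, with $g_*$ denoting the Jacobian matrix of $g$ at $\alpha$, the chain rule gives
$$\delta\Phi=([g]g^{-1})(\Phi)+g_*[\alpha]+\xi(\Phi)\,\delta y+g_*\alpha'\,\delta s,\qquad [g]g^{-1}\in\g\otimes\Omega.$$
The vectors $\xi(\Phi)$ and $g_*\alpha'$ are tangent. For a normal vector $\nu$ define a linear form on $\g\otimes K$ by $\rho_\nu(\zeta)=\nu\cdot\zeta(\Phi)$. Comparing with the similar formula for $h$ and $\beta$, we get
\begin{equation}\label{eq-lin}
\rho_\nu([g]g^{-1})+\nu\cdot g_*[\alpha]=\rho_\nu([h]h^{-1})+\nu\cdot h_*[\beta].
\end{equation}
The four terms lie in $\Omega_y,\Omega_s,\Omega_x,\Omega_t$, respectively.

\begin{lem}\label{l-st}
We have $ds\wedge dt=0$ and $\Omega_s=\Omega_t$.
\end{lem}

\begin{proof}
Suppose that $ds\wedge dt\ne0$. By (c) and symmetry we may assume that $ds\wedge dx\ne0$. Take a normal vector $\nu\ne0$. The covector $\nu\cdot g_*=(a_1,\dots,a_n)$ is nonzero and annihilates $\alpha'=(1,\alpha_2',\dots,\alpha_n')$, so $a_i\ne0$ for some $i\ge2$. Since $[\alpha_1]=[s]=0$, equation~\eqref{eq-lin} gives $\sum_{i\ge2}a_i[\alpha_i]\in\Omega_y+\Omega_x+\Omega_t$. By Lemma~\ref{l-abel} the elements $[\alpha_i^{(k)}]$, $i\ge2$, are linearly dependent, contrary to (b).

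Thus $s$ and $t$ have the same functions. The identity $[f]_t=[f]_s-\frac{df}{dt}[t]_s$ and the symmetric one give $\Omega_s=\Omega_t$.
\end{proof}

We recall a standard fact \cite[Chapter~II]{Kolchin}. Let a subfield $F\subset K$ be stable under a derivation $D$, and let $f$ be a finite tuple in $K$. Then $\trdeg_FF(f,Df,\dots,D^kf)=rk+\mathrm{const}$ for large $k$. Here $r$ is the differential transcendence degree over $F$ of the differential field generated by $f$. It equals the largest number of components of $f$ which, together with all their derivatives, are algebraically independent over $F$.

\begin{lem}\label{l-deg}
Let $D\in K\partial_x+K\partial_y$ with $Ds\ne0$, and let $F\subset K$ be a $D$-stable field of finite transcendence degree over $\Q$. Then $\alpha$ has differential transcendence degree at least $n-1$ over $F$. The same is true for $t$ and $\beta$.
\end{lem}

\begin{proof}
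The field $F(\alpha,D\alpha,\dots,D^k\alpha)$ contains $\alpha^{(j)}$ for $j\le k$, because $\alpha_1=s$ and $d/ds=(Ds)^{-1}D$. By (b) its transcendence degree over $F$ is at least $(n-1)k-\trdeg_\Q F$.
\end{proof}

\begin{lem}\label{l-field}
If $\zeta_1,\zeta_2\in\g\otimes K$ are annihilated by $\partial_y$ and both $\zeta_1(\Phi),\zeta_2(\Phi)$ are tangent, then $\zeta_1,\zeta_2$ are linearly dependent.
\end{lem}

\begin{proof}
The three tangent vectors $h_*\beta',\zeta_1(\Phi),\zeta_2(\Phi)$ are dependent. So for $\tilde\zeta_i=h^{-1}\zeta_ih$ we have
$$\beta'\wedge\tilde\zeta_1(\beta)\wedge\tilde\zeta_2(\beta)=0.$$
The entries of $\tilde\zeta_1,\tilde\zeta_2$ generate a field $F_0$ annihilated by $D=(\partial_yt)^{-1}\partial_y$. Since $Dt=1$, the element $t$ is transcendental over $F_0$. By Lemma~\ref{l-deg} for $F=F_0(t)$, the elements $t,\beta_i,\beta_i'$, $i\ge2$, are algebraically independent over $F_0$. Hence $v\wedge\tilde\zeta_1(z)\wedge\tilde\zeta_2(z)=0$ identically in $z$ and $v$. As $n\ge3$, it follows that $\tilde\zeta_1(z)\wedge\tilde\zeta_2(z)=0$, and (F2) applies.
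\end{proof}

\begin{lem}\label{l-finite}
The field generated by the entries of $g$, $h$, and all their derivatives has finite transcendence degree over $\Q$.
\end{lem}

\begin{proof}
Let $E\subset\g\otimes K$ be the common kernel of the forms $\partial_y^k\rho_\nu$ for all $k\ge0$ and all normal $\nu$. This subspace is $\partial_y$-stable, so its basis in reduced echelon form is annihilated by $\partial_y$. It contains $\eta$. By Lemma~\ref{l-field} we get $E=K\eta$.

Put $\chi=[h]h^{-1}$. By~\eqref{eq-lin} and Lemma~\ref{l-st} we have $\rho_\nu(\chi)\in\Omega_y+\Omega_s$. Since $\partial_y\chi=0$, also $(\partial_y^k\rho_\nu)(\chi)\in\Omega_y+\Omega_s$ for all $k$. Hence modulo $\Omega_y+\Omega_s$ we have $\chi\equiv\eta\,\omega$, that is, $[h]\equiv h'\omega$, for some $\omega\in\Omega$. The entry of $h$ equal to $x$ gives $\omega\equiv[x]=0$. Therefore $[f]\in\Omega_y+\Omega_s$ for every entry $f$ of $h$.

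By (a) and Lemma~\ref{l-st}, both $dx\wedge dy$ and $dx\wedge ds$ are nonzero. By Lemma~\ref{l-abel}, some $[f^{(N)}]$ lies in the span of the $[f^{(k)}]$ with $k<N$. This span is then $\partial_x$-stable and contains all the $[f^{(k)}]$. So all the $\delta f^{(k)}$ lie in a finite-dimensional space. The same argument applies to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-slide}]
Let $F$ be the field of Lemma~\ref{l-finite}. It is stable under $\partial_x$ and $\partial_y$, and $F(\Phi)=F(\alpha)$. Lemma~\ref{l-deg} for $D=\partial_x$ implies that
\begin{equation}\label{eq-tr}
\trdeg_FF(\Phi)\ge n-1.
\end{equation}
Choose $\lambda\in K$ so that $T=\partial_y+\lambda\partial_x$ annihilates $s$, and hence $t$. By~\eqref{eq-two} we have $\xi(\Phi)=T\Phi=\lambda\eta(\Phi)$, and this vector is nonzero by (a). For $Z=\hat\Phi$ this means that
$$TZ\equiv\xi Z\equiv\lambda\eta Z\not\equiv0\pmod Z.$$
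Thus $Z$ is an eigenvector of $\xi-\lambda\eta$, which is nonzero by (c). The eigenvalue $\mu$ is algebraic over $F(\lambda)$, and the eigenspace is defined over $F(\lambda,\mu)$. Let $k$ be its dimension.

If $k=1$, then $\trdeg_FF(\Phi)\le1$, contrary to~\eqref{eq-tr}. So $k\ge2$, and by (F1) the form $Q$ does not vanish on the eigenspace. As the operator is skew-adjoint, $\mu=0$. As $Q(Z)=0$, we get $\trdeg_{F(\lambda)}F(\lambda,\Phi)\le k-2$. A nonzero skew-adjoint operator has rank at least $2$, so $k\le n$. Comparison with~\eqref{eq-tr} shows that $k=n$ and that $\lambda$ is transcendental over $F$.

So the bivector $\xi-\lambda\eta$ is decomposable, and the transcendence of $\lambda$ gives $\xi\wedge\xi=\xi\wedge\eta=\eta\wedge\eta=0$. Hence
$$\xi=a\wedge b,\qquad\eta=a\wedge c$$
for linearly independent vectors $a,b,c$ with entries in $F$. The equation $(\xi-\lambda\eta)Z=0$ becomes
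$$\langle a,Z\rangle=0,\qquad\langle b,Z\rangle=\lambda\langle c,Z\rangle.$$
The vector $\xi Z=\langle b,Z\rangle a$ is not a multiple of $Z$. Therefore $\langle c,Z\rangle\ne0$, and $Q(a)\ne0$ by (F1).

Differentiate $a\wedge\xi=0$ with respect to $x$, and $a\wedge\eta=0$ with respect to $y$. Since $\partial_x\xi=\partial_y\eta=0$, we get $\partial_xa\equiv pb$ and $\partial_ya\equiv qc\pmod a$ for some $p,q\in F$. Finally,
$$0=T\langle a,Z\rangle=\langle qc+\lambda pb,Z\rangle+\langle a,\xi Z\rangle=\bigl(q+Q(a)\lambda+p\lambda^2\bigr)\langle c,Z\rangle.$$
This is a nontrivial algebraic equation for $\lambda$ over $F$, a contradiction.
\end{proof}

It remains open to find $\Delta_0$ explicitly, and to prove an analogue for generic plane curves.

\section{Factorization results}\label{sec-fac}

Here we prove Theorem~\ref{th-net} and deduce Main Theorem~\ref{main} and Corollary~\ref{cor-rigid}. A \emph{null algebra} is a bilinear multiplication on $V$, not necessarily associative, which has a two-sided unit $e$ with $Q(e)=0$, and in which the product of any two null vectors is null. It induces a multiplication on $S^n$ near the point $\R e$.

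\begin{lem}\label{l-bilinear}
Under the assumptions of Theorem~\ref{th-net}, there is a null algebra whose unit represents $\Phi(x_0,y_0)$ and in which $\Phi(x,y)$ is the product of $\Phi(x,y_0)$ and $\Phi(x_0,y)$. If all the $g(y)$ and $h(x)$ fix a point of $S^n$, then the corresponding null line is a two-sided ideal.
\end{lem}

\begin{proof}
Replace $\alpha,g$ by $g(y_0)\alpha$, $g\,g(y_0)^{-1}$, and similarly for $\beta,h$. Then $g(y_0)=h(x_0)=1$. Choose analytic null lifts $a(x),b(y)\in V\setminus\{0\}$ of $\alpha,\beta$ with $a(x_0)=b(y_0)=:e$. We have
$$g(y)a(x)=\rho(x,y)\,h(x)b(y)$$
for a scalar function $\rho$. Let $\mathcal X$ and $\mathcal Y$ be the Zariski closures of $\{(a(x),h(x))\}$ and $\{(b(y),g(y))\}$ in $(V_\C\setminus\{0\})\times G_\C$. They are irreducible, because $X,Y$ are connected and the maps are analytic. The vectors $ga$ and $hb$ are nonzero and proportional on the whole of $\mathcal X\times\mathcal Y$. So $\rho$ comes from a nowhere vanishing regular function on this product.

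By a lemma of Rosenlicht \cite{Rosenlicht}, such a function on a product of two irreducible varieties is a product of functions on the factors. Hence $\rho(x,y)=\rho(x,y_0)\rho(x_0,y)$. Rescaling the lifts, we achieve
$$g(y)a(x)=h(x)b(y).$$

Both the vectors $a(x)$ and the vectors $b(y)$ span $V$. If $\sum c_ia(x_i)=0$, then $\sum c_ih(x_i)$ annihilates every $b(y)$ and thus vanishes. So there is a bilinear multiplication on $V$ in which left multiplication by $a(x)$ is $h(x)$. Then right multiplication by $b(y)$ is $g(y)$, and $e$ is a unit. This also gives the assertion on ideals.

Let $b$ be any null vector. The quadratic form $a\mapsto Q(ab)$ vanishes at all the $a(x)$, because $h(x)\in G$. Since $\alpha(X)$ lies in no cyclide, this form is a multiple of $Q$. Thus products of null vectors are null.
\end{proof}

We use the Hurwitz theorem in the following form \cite[Chapter~1]{SV}. A real unital algebra with a nondegenerate multiplicative quadratic form is one of $\R,\C,\H,\O$ with the usual norm, or $\R\oplus\R$ with the norm $(p,q)\mapsto pq$, or has a norm of signature $(2,2)$ or $(4,4)$.

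\begin{splem}\label{l-split}
For $n\ge3$, the multiplication induced by a null algebra is M\"obius equivalent to a standard operation. If it is not addition, then the algebra is $\mathbb A\oplus\R$ or $\mathbb A\oplus\R\oplus\R$, where $\mathbb A=\H$ or $\O$. If it is addition, then the only null line which is an ideal is the point $\infty$.
\end{splem}

\begin{proof}
A quadratic form vanishing on an open piece of the null cone is a multiple of $Q$. Applying this in each variable, we get quadratic forms $P,R$ with
\begin{equation}\label{eq-PR}
Q(ab)=P(a)Q(b)+Q(a)R(b),\qquad P(e)=R(e)=1.
\end{equation}
We denote a quadratic form and its self-adjoint operator by the same letter, so that $P(a)=\langle Pa,a\rangle$.

\emph{Step 1: reduction to $P=R$.} Let $L_ab=M_ba=ab$. By~\eqref{eq-PR} we have $L_a^*L_a=P(a)+Q(a)R$. For null $a$ near $e$ this is a nonzero scalar, and so $L_aL_a^*=P(a)$. Hence $L_aL_a^*=P(a)+Q(a)S$ for all $a$ and some operator $S$. Computing $L_aL_a^*L_a$ in two ways gives $L_aR=SL_a$, and $a=e$ gives $S=R$. The same argument applies to $M_b$. Thus
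\begin{align*}
R(ab)&=a(Rb),& Q(L_a^*z)&=P(a)Q(z)+Q(a)R(z),\\
P(ab)&=(Pa)b,& Q(M_b^*z)&=R(b)Q(z)+Q(b)P(z),
\end{align*}
where the identities on the left are identities of vectors. For fixed $z$, the operators $a\mapsto L_a^*z$ and $b\mapsto M_b^*z$ are adjoint to each other. Since $\tr U^*U=\tr UU^*$ for every operator $U$, we get
$$Q(z)\tr P+(n+2)R(z)=Q(z)\tr R+(n+2)P(z).$$
So $P-R=2cQ$ for a constant $c$. Replacing $P,R$ by $P-cQ,R+cQ$ preserves~\eqref{eq-PR} and makes $P=R$. Now the operator $P$ commutes with all left and right multiplications.

\emph{Step 2: $P^2$ is a scalar.} Polarizing~\eqref{eq-PR} in $a$ and in $b$, we obtain
\begin{align*}
\langle ab,(Pa)b\rangle&=Q(Pa)Q(b)+P(a)P(b),\\
\langle ab,a(Pb)\rangle&=P(a)P(b)+Q(a)Q(Pb).
\end{align*}
The left sides are equal. Hence $Q(Pa)=\kappa Q(a)$ for a constant $\kappa$, that is, $P^2=\kappa$. The signature of $Q$ excludes $\kappa<0$.

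\emph{Step 3: the case $\kappa>0$.} The eigenspaces $V_\pm$ of $P$ with eigenvalues $\pm\sqrt\kappa$ are orthogonal ideals, and $V=V_+\oplus V_-$. Both are nonzero, because $P(e)=1$ and $Q(e)=0$. By~\eqref{eq-PR}, the nondegenerate form $N_\pm=\pm2\sqrt\kappa\,Q$ is multiplicative on the unital algebra $V_\pm$. The unit of $V_-$ has $N_-=1$, so $Q$ is negative on it. Thus $N_+$ is positive definite and $N_-$ has exactly one positive square.

By the Hurwitz theorem $V_+=\mathbb A$ is one of $\R,\C,\H,\O$, and $V_-$ is $\R$ or $\R\oplus\R$. The null cone is given by $N_+=N_-$. In the first case its lines are spanned by the vectors $(u,1)$ with $u\in\mathbb A$, $|u|=1$. In the second case all its lines but one are spanned by the vectors $(u,1,|u|^2)$ with $u\in\mathbb A$. In both cases we get the multiplication of $\mathbb A$, and $n\ge3$ leaves only $\mathbb A=\H,\O$.

\emph{Step 4: the case $\kappa=0$.} By (F1) the image of $P$ is a null line. So $Pa=\langle a,w\rangle w$, where $w=Pe$ is null and $\langle e,w\rangle=1$. We have $wb=bw=Pb$, so $\R w$ is an ideal. Since $P$ commutes with multiplications, $\langle ab,w\rangle=\langle a,w\rangle\langle b,w\rangle$.

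Take the point $\R w$ as $\infty$. The other points of $S^n$ are represented by $e+u-\frac12Q(u)w$, where $u$ runs through the Euclidean space $\{e,w\}^\perp$. For $u,v$ in this space, $uv$ is orthogonal to $w$, and is null by~\eqref{eq-PR}. By (F1) we get $uv\in\R w$. Hence $(e+u)(e+v)\equiv e+u+v\pmod w$, and the operation is addition.

Finally, if a null line $\R v$ is an ideal, then $Pv=wv\in\R v$. As $P^2=0$, we get $\langle v,w\rangle=0$, and $\R v=\R w$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-net}]
Combine Lemmas~\ref{l-bilinear} and~\ref{l-split}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Evaluate an integral basis of the quadratic forms on $V$ modulo $Q$ at $\hat\alpha(s)$, and let $W$ be the Wronskian of the resulting functions. A curve lying in a cyclide satisfies $W=0$. The differential polynomial $W$ is nonzero, since some analytic curves lie in no algebraic hypersurface. Put $\Delta=\Delta_0W$.

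Fix a point $p_0$ of the surface. Let $y$ be a parameter on the copy of $\beta$ through $p_0$, and let $g(y)$ give the copy of $\alpha$ through the corresponding point. By analyticity and transversality, $(s,y)\mapsto g(y)\alpha(s)$ parametrizes the surface near $p_0$. Define $h(x)$ symmetrically. We obtain~\eqref{eq-two}, with $dx\wedge dy\ne0$.

Apply Theorem~\ref{th-slide}. Its second alternative makes the surface tangent to a nonzero element of $\g$, which is case (H). In the first alternative $s$ is a function of $x$ and $t$ is a function of $y$. No arc of $\alpha$ or $\beta$ lies in a cyclide, and in particular none lies in a hypersphere. So Theorem~\ref{th-net} gives (E) or (C).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rigid}]
In the second alternative of Theorem~\ref{th-slide} the vector field is now an infinitesimal motion. So the surface is helical, rotational, or cylindrical, and cylinders are translational. In the first alternative the point $\infty$ is an ideal by Lemma~\ref{l-bilinear}. The algebra $\H\oplus\R$ has no ideal which is a null line. By Splitting Lemma~\ref{l-split} the operation is addition, with the same point at infinity. Hence $\Phi(x,y)=\Phi(x,y_0)+\Phi(x_0,y)-\Phi(x_0,y_0)$.
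\end{proof}

It would be interesting to describe the nets of Theorem~\ref{th-net} when both curves lie in cyclides.

\section{Classification results for hypersurfaces}\label{sec-cla}

This section contains the proof of Theorem~\ref{th-hyper}. As in \cite{Schicho,SK15}, we first show that the spheres form a rational family. We then bound its degree by counting zeros.

A moving hypersphere is identified with a $V$-valued polynomial by $P(u,z)=\langle P(u),\hat z\rangle$. A hyperplane has form~\eqref{eq-set} with $P_1=z_n$ and $P_2=z_1-u$. So assume that the given hypersurface $M$ lies in no hypersphere.

Fix a point of $M$. Take the spheres through the points of its circle and the circles through the points of its sphere. This gives local coordinates $(x,y)\in\R\times\R^{n-2}$ on $M$. The sphere $x=\mathrm{const}$ spans an $n$-dimensional subspace $B_x\subset V$, and the circle $y=\mathrm{const}$ spans a $3$-dimensional subspace $A_y$. By transversality, the generic dimension $m$ of $A_y\cap B_x$ is $1$ or $2$. If $m=2$, this plane contains two distinct null lines. Let $X$ be the Zariski closure of $\{B_x\}$ in the complex Grassmannian. It is irreducible and defined over $\R$.

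\begin{lem}\label{l-curve}
The variety $X$ is a curve.
\end{lem}

\begin{proof}
Otherwise a general $B_x$ belongs to an immersed two-parameter family $B(\tau_1,\tau_2)$ of real members of $X$. The condition that $B\cap A_y$ has dimension at least $m$ and contains a null line is Zariski closed, so it holds on $X$. Hence, for small $\tau$ and for $y$ in a small open set, the sphere of $B(\tau)$ meets the arc $y$ at a point depending analytically on $(\tau,y)$. So a piece of this sphere lies in $M$.

Let $\varphi_1,\varphi_2\colon B\to V/B$ be the partial derivatives of the family; they are linearly independent. At a null vector $Z$ of the piece, both $\varphi_1Z$ and $\varphi_2Z$ lie in the normal line of the sphere in $M$. So the quadratic form $\det(\varphi_1Z,\varphi_2Z)$ is a multiple of $Q|_B$. It vanishes on $\ker\varphi_1$, which has dimension at least $n-2\ge2$. By (F1) it is zero.

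Two independent linear maps which are pointwise proportional have a common one-dimensional image. Thus $\varphi_iZ=f_i(Z)\nu$ for a vector $\nu(\tau)$ and independent linear forms $f_1,f_2$. Put $C=B+\R\nu$. For any section $Z(\tau)\in B(\tau)$ we have
$$f_1(Z)\partial_2\nu\equiv\partial_1\partial_2Z\equiv f_2(Z)\partial_1\nu\pmod C.$$
Hence $\partial_i\nu\in C$, and the hyperplane $C$ is constant. Then $M$ lies in a hypersphere, a contradiction.
\end{proof}

Each $B\in X$ defines a complex quadric of dimension $n-2$, which is irreducible for general $B$. These quadrics sweep an irreducible variety $\bar M$ of dimension $n-1$, in which $M$ is Zariski dense.

\begin{lem}\label{l-one}
A general point of $\bar M$ lies in only one member of $X$.
\end{lem}

\begin{proof}
Suppose not. Two of the quadrics passing through a smooth point of $\bar M$ meet in dimension at least $n-3$. So a general quadric meets infinitely many others in this dimension. The condition is closed, and hence it holds on the whole of $X\times X$.

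Let $B\ne B'$ be real members of $X$. If $\dim(B\cap B')=n-2$, then $Q$ vanishes on $B\cap B'$, contrary to (F1). So any two distinct planes $B_x^\perp$ meet in a line. Hence all these planes share a line or lie in one $3$-dimensional space. In the first case $M$ lies in a hypersphere. In the second case any two distinct members of $X$ intersect in the same $(n-1)$-dimensional subspace, which does not contain a general point of $\bar M$. Both cases are impossible.
\end{proof}

Let $d$ be the degree of $X$ in the Pl\"ucker embedding.

\begin{lem}\label{l-rational}
The normalization $\tilde X$ of $X$ is isomorphic over $\R$ to the projective line, with a coordinate $u$. If $m=2$, then $d\le n-1$. If $m=1$, then for $y$ in an open set the circle $y$ has a quadratic parametrization $c_y(u)\in B_u$, analytic in $y$.
\end{lem}

\begin{proof}
Take a general $y$, and let $\gamma$ be the complexified circle. If $m=1$, then $B\mapsto B\cap A_y$ extends to a nonconstant real morphism $\tilde X\to\gamma$. By Lemma~\ref{l-one} it is an isomorphism. This gives $c_y$. Up to a factor, $c_y$ is determined by the linear conditions $c_y(u)\in A_y\cap B_u$ at five general values of $u$. So it can be chosen analytic in $y$ on an open set.

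If $m=2$, then $B\mapsto B\cap A_y$ extends to a real morphism from $\tilde X$ to the plane of lines in $P(A_y)$. Let $k\ge1$ be the degree of the pullback of $\mathcal O(1)$. The incidence curve in $\tilde X\times\gamma$ has no component $\{B\}\times\gamma$. It is reduced, because a general line of the family meets $\gamma$ in two distinct points. So its general fiber over $\gamma$ consists of $k$ distinct points, and $k=1$ by Lemma~\ref{l-one}.

Thus $\tilde X$ is identified with a real pencil of lines: $A_y\cap B_u=\Span(v_y,p_y+uq_y)$ for general $u$. As $y$ varies, these planes span $B_u$. Hence a general $B_u$ has a basis consisting of one constant vector and $n-1$ polynomials of degree at most $1$. Their exterior product has degree at most $n-1$.
\end{proof}

The vector bundle $B_u^\perp$ on the projective line has degree $-d$ and splits over $\R$ into line bundles. So it has a basis $P_1,P_2$ of real $V$-valued binary forms of degrees $d_1+d_2=d$, linearly independent at every complex point. The next lemma is the key step.

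\begin{lem}\label{l-bound}
If $m=1$, then $d\le2n-4$.
\end{lem}

\begin{proof}
Regard $c_y$ as a binary quadratic form; it vanishes nowhere. The trivector $P_1\wedge P_2\wedge c_y$ is not identically zero, because $c_y$ is null and $Q$ is positive definite on $B_x^\perp$. Let $J_y$ be the greatest common divisor of its coordinates.

Let $\pi$ be a local parameter at a root of $J_y$ of multiplicity $k$. Then $c_y\equiv a_1P_1+a_2P_2\pmod{\pi^k}$, where $a_1,a_2$ do not both vanish at the root. Since $c_y\perp P_1,P_2$, the Gram determinant of $P_1,P_2$ is divisible by $\pi^k$. This determinant is a nonzero form independent of $y$. So there are only finitely many possibilities for $J_y$ up to a factor, and $J_y=J$ is constant on an open set of $y$. Put $j=\deg J$.

For $y$ in this set consider the $n-1$ quadratic forms
$$t_0=c_y,\qquad t_i=\partial c_y/\partial y_i\quad(i=1,\dots,n-2).$$
They are linearly independent for general $u$, because $y$ is a coordinate system on each sphere. They are orthogonal to $P_1,P_2,c_y$. Hence
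$$t_0\wedge\dots\wedge t_{n-2}=f\cdot\frac{*(P_1\wedge P_2\wedge c_y)}{J}$$
for a nonzero binary form $f$, where $*$ is the Hodge star. The fraction has degree $d+2-j$ and vanishes nowhere.

Divisibility of $P_1\wedge P_2\wedge c$ by $J$ is a linear condition on $c$. It holds for all nearby $c_y$, and hence for all the $t_i$. So modulo $\pi^k$ each $t_i$ is a combination of $P_1$ and $P_2$, and the exterior product of the $t_i$ is divisible by $\pi^{k(n-3)}$. Thus $J^{n-3}$ divides $f$. Comparing degrees, we get
$$2(n-1)\ge(n-3)j+(d+2-j),$$
that is, $d\le2n-4-(n-4)j\le2n-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hyper}, the direct assertion]
Choose the coordinate $u$ to be finite near the given point. If $m=2$, then Lemma~\ref{l-rational} gives (D1). If $m=1$, apply a M\"obius transformation taking one parametrized circle $c_y(u)$ to the line $ue_1$. Then Lemma~\ref{l-bound} gives (D2).
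\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hyper}, the converse assertion]
Put $B_u=\{P_1(u),P_2(u)\}^\perp$. It suffices to find, through each point $Z$ of a piece of the sphere of $B_0$, a transversal circular arc which depends analytically on $Z$ and meets the nearby spheres. These arcs then sweep the required hypersurface.

\emph{Case \textup{(D1)}.} We may assume that $B_0$ defines a sphere. For almost every pair the $d_1+d_2+2\le n+1$ coefficients of $P_1,P_2$ are linearly independent. Take $v\ne0$ orthogonal to all of them. By the independence, for $Z\in B_0$ there is a vector $p$, linear in $Z$, such that $\langle P_i(u),Z+up\rangle=0$ identically for $i=1,2$. For general null $Z$ we have $\langle v,Z\rangle\ne0$ and $\langle P_1(0),p\rangle=-\langle P_1'(0),Z\rangle\ne0$. Then $\Span(v,Z,p)$ defines a circle transversal to the sphere. Its points near $Z$ lie in the planes $\Span(v,Z+up)\subset B_u$.

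\emph{Case \textup{(D2)}.} Put $c(u)=(1,ue_1,u^2)$. Let $\R_k$ and $V_k$ be the spaces of real and $V$-valued polynomials of degree at most $k$. Suppose that $\langle P_1(0),c'(0)\rangle\ne0$ and that the map
$$\Lambda\colon V_1\to\R_{d_1+1}\oplus\R_{d_2+1}\oplus\R_3,\qquad w\mapsto\bigl(\langle P_1,w\rangle,\langle P_2,w\rangle,\langle c,w\rangle\bigr),$$
is surjective. Then $P_1(0),P_2(0),c(0)$ are independent, so $B_0$ defines a sphere, and the line $ue_1$ is transversal to it. For null $Z\in B_0$ near $c(0)$ we seek a circle $\sigma(u)=Z+uw(u)$, where $w\in V_1$, from the equations
$$\langle P_1,\sigma\rangle/u=\langle P_2,\sigma\rangle/u=\langle\sigma,\sigma\rangle/(2u)=0.$$
Their derivative with respect to $w$ at $\sigma=c$ is $\Lambda$. The implicit function theorem gives the required arcs.

Both our assumptions are Zariski open conditions on the linear space of pairs satisfying (D2), and the first one holds for some pair. It remains to find one pair with surjective $\Lambda$.

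The last component of $\Lambda$ is surjective. Let $w_i(u)$ be the gradient of $P_i(u,z)$ in $z$ at $z=ue_1$. For an $\R^n$-valued polynomial $r$ of degree at most $1$, the vector $(0,r,2ur_1)-2r_1'c$ lies in $V_1$, and $\Lambda$ takes it to $(w_1\cdot r,w_2\cdot r,0)$. So it is enough that the $n$ columns of the matrix with rows $w_1,w_2$, together with their multiples by $u$, span $\R_{d_1+1}\oplus\R_{d_2+1}$.

Every polynomial vector $w_i$ of degree at most $d_i$ occurs: take for $P_i$ a combination of $z_1-u$, $|z|^2-uz_1$, $z_2,\dots,z_n$ with polynomial coefficients. If $d_1$ is even, use the columns $(u^k,0)$ for even $k\le d_1$, the columns $(0,u^k)$ for $k=d_2,d_2-2,\dots$, and $(0,1)$ if it is not yet listed. The case of even $d_2$ is symmetric. If both degrees are odd, use $(u^k,0)$ for even $k<d_1$, $(0,u^k)$ for odd $k\le d_2$, and $(u^{d_1},1)$. In each case we get the required span from $\lceil(d_1+d_2)/2\rceil+2\le n$ columns.
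\end{proof}

The classification of hypersurfaces in $\R^{p+q+1}$ containing a $p$-sphere and a $q$-sphere through each point remains open for $p,q\ge2$.

\end{document}
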